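\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\allowdisplaybreaks

\begin{document}

\title{Equitable partitions into forests at the Brooks bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partition of the vertex set of a graph is equitable if the orders of its parts differ by at most one.
For $k\geq 2$, we show that every graph of maximum degree at most $2k$ that does not contain $K_{2k+1}$
has an equitable partition into $k$ induced forests.
This proves a conjecture of Zhang, Niu, Li, and Li,
and gives an equitable version of the Brooks-type theorem of Kronk and Mitchem for vertex arboricity.
It strengthens the recently proved equitable vertex arboricity conjecture,
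which concerns maximum degree at most $2k-1$.\\[3mm]
{\bf Keywords:} Equitable coloring, vertex arboricity, induced forest, Brooks' theorem
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple.
A {\it tree-$k$-coloring} of a graph $G$ is a partition of $V(G)$ into $k$ possibly empty sets that induce forests.
It is {\it equitable} if the orders of these sets differ by at most one.
Chartrand, Kronk, and Wall \cite{ckw} showed that a graph of maximum degree $\Delta$ has a tree-$k$-coloring whenever
\begin{eqnarray}\label{e0}
\Delta\leq 2k-1.
\end{eqnarray}
Kronk and Mitchem \cite{km} proved the counterpart of Brooks' theorem \cite{br}:
For connected graphs other than cycles and complete graphs of odd order, the condition $\Delta\leq 2k$ suffices.

For proper colorings, Hajnal and Szemer\'edi \cite{hs} showed that $\Delta+1$ colors can always be used equitably,
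and Chen, Lih, and Wu \cite{clw} proposed an equitable version of Brooks' theorem.
Both statements have analogues for forests.
The {\it equitable vertex arboricity conjecture} of Wu, Zhang, and Li \cite{wzl}
asserts that (\ref{e0}) guarantees an equitable tree-$k$-coloring.
After partial results for degenerate graphs \cite{cgsww,znll}, dense graphs \cite{zn}, and large graphs \cite{gls},
it was recently proved by Niu and Zhang \cite{nz} and by Gao and Shan \cite{gs}.
We are concerned with the stronger, Brooks-type statement.

\begin{conjecture}[Zhang, Niu, Li, and Li \cite{znll}]\label{conj}
Every connected graph of maximum degree $\Delta$ that is neither a cycle nor a complete graph of odd order
has an equitable tree-$\lceil\Delta/2\rceil$-coloring.
\end{conjecture}
For odd $\Delta$, this follows from \cite{nz,gs}.
It is remarked in \cite{znll} that the method of that paper covers $d$-degenerate graphs with $\Delta\geq 9.818d$.
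Our main result settles Conjecture \ref{conj}, which is trivial for $\Delta\leq 2$.

\begin{theorem}\label{main}
If $k\geq 2$, and $G$ is a graph of maximum degree at most $2k$ that does not contain $K_{2k+1}$,
then $G$ has an equitable tree-$k$-coloring.
\end{theorem}
Since $K_{2k+1}$ has no tree-$k$-coloring,
a graph of maximum degree at most $2k$ has an equitable tree-$k$-coloring
if and only if it has any tree-$k$-coloring.
Theorem \ref{main} contains the theorem of Kronk and Mitchem and the equitable vertex arboricity conjecture.
Its proof uses neither.

One tie-breaking rule in the proof, which favors few edges inside the color classes, adapts an idea from the work of Bock, Pardey, Penso, and Rautenbach \cite{bppr}
on dissociation sets in cubic graphs.
They choose an extremal bipartition, and break ties by the number of isolated vertices,
so that exchanging a vertex with a neighbor on the other side restricts the degrees.
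Then they count the edges between the two sides,
and they analyze equality by cutting the graph into pieces, each of which satisfies its own inequality.
Our counting resembles theirs: the two sides are a forest and an overfull union of color classes.
We use three tie-breaking rules, and the pieces are the trees of the forest.

We also use ideas from other sources.
Shifting vertices along paths of color classes, exchanging a vertex with a neighbor that alone blocks it,
weights of the form $b/d_B(z)$, and increasing the number of edges in the overfull part
appear in the proofs of Kierstead and Kostochka \cite{kk,kkore}, cf.~\cite{kkx}.
Lemma \ref{walk} is an instance of the recoloring method of Mozhan \cite{mo}.

\section{Proofs}

We identify a set $X$ of vertices with the subgraph it induces, and write $e(X)$ for its number of edges.
For a vertex $v$, let $N_X(v)$ be the set of its neighbors in $X$, let $d_X(v)=|N_X(v)|$,
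and let $X+v=X\cup\{v\}$ and $X-v=X\setminus\{v\}$.
The components of a forest are its {\it trees}, and its {\it leaves} are its vertices of degree exactly $1$.

Let $s$ be a positive integer.
Some isolated vertices of a graph may be declared {\it dummies}.
A {\it split} of a set of vertices is a partition into forests of order $s$, called {\it classes},
each containing at most one dummy.
A vertex $v$ of a set $Q$ is {\it removable from $Q$} if $Q-v$ has a split.
If $Q$ is the entire vertex set, then we just call $v$ {\it removable}.
For $b\geq 1$, a set of order $bs+1$ is {\it critical}
if all its vertices are removable from it, and it has a tree-$b$-coloring.
A {\it $b$-obstacle} is a cycle if $b=1$, and $K_{2b+1}$ if $b\geq 2$.
A $b$-obstacle is $2b$-regular, and is not a subgraph of a critical set of order $bs+1$.

The following statement is suitable for induction.

\begin{theorem}\label{tech}
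Let $m\geq 1$, let $H$ be a graph of order $ms+1$, and let $r$ be a removable vertex
such that $H-r$ has maximum degree at most $2m$.
Suppose that every removable vertex has degree at most $2m$ in $H$ and is not a dummy.
Then $V(H)$ is critical, or the component of $H$ containing $r$ is an $m$-obstacle.
In both cases, all neighbors of $r$ are removable.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on the order $n$ of $G$, where $n\leq k$ is trivial.
Let $s=\lceil n/k\rceil$ and $r\in V(G)$.
The graph $G-r$ has a tree-$k$-coloring with parts of orders $s-1$ and $s$, at least one of which has order $s-1$.
Adding a dummy to each part of order $s-1$ extends $G$ to a graph $H$ of order $ks+1$ in which $r$ is removable.
If no dummy is removable, then $V(H)$ is not critical, and Theorem \ref{tech} yields a $K_{2k+1}$ in $G$.
Hence, some dummy is removable.
Deleting the dummies from the corresponding split yields the desired coloring.
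\end{proof}
The next lemma produces the obstacles in Theorem \ref{tech}.
A {\it state} consists of a removable vertex $v$, its {\it free} vertex, and a split of $V(H)-v$.
It is {\it frozen} if $X+v$ contains a cycle for every class $X$.

\begin{lemma}\label{walk}
Let $H$ and $r$ satisfy the hypotheses of Theorem \ref{tech}.
All neighbors of the free vertex of a frozen state are removable.
If all states are frozen, then the component of $H$ containing $r$ is an $m$-obstacle.
\end{lemma}
\begin{proof}
The free vertex $v$ of a frozen state has exactly two neighbors in every class $X$.
Thus, $X+v$ has a unique cycle, and replacing any vertex $u\in X$ of this cycle by $v$ yields a state with free vertex $u$.
This proves the first statement.
Now, let all states be frozen.
Every such $u$ has exactly two neighbors in $X+v$.
Hence, the two neighbors of $v$ in $X$ are the ends of a component $P_X(v)$ of $X$ that is a path.
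This settles the case $m=1$.

Let $m\geq 2$, let $X$ and $Y$ be distinct classes of a state with free vertex $v_0$, and let $v_1\in N_X(v_0)$.
We show that $P_Y(v_0)=P_Y(v_1)$. Suppose otherwise.
For $i=1,2,\ldots$, we replace $v_i$ by $v_{i-1}$, working alternately in the two classes,
and choose $v_{i+1}$ as a neighbor of $v_i$ in the other class.
Step $i$ turns a path component $Q_i$ into the path component $R_i=Q_i-v_i+v_{i-1}$, of which $v_{i-1}$ is an end.
In every step $i$, the vertices $v_{i-1}$ and $v_i$ have different paths in the other class.
Indeed, if this holds in step $i$, then $v_{i+1}$ is not adjacent to $v_{i-1}$,
so its path differs from the path $R_i$ of $v_i$.

Since $H$ is finite, there is a least $j$ with $Q_j=R_i$ for some $i<j$.
We have $j\geq i+2$, and $R_{i+1}$ is still a component just before step $j$.
At this time, the vertex $v_{i-1}$ can be made free without changing the class containing $R_{i+1}$.
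Since it is adjacent to the end $v_i$ of $R_{i+1}$, it is also adjacent to the other end, which lies in $Q_{i+1}$.
Thus, $v_{i-1}$ and $v_i$ had the same path $Q_{i+1}$ in step $i$, a contradiction.

It follows that, in every state, neighbors of the free vertex that lie in distinct classes are adjacent.
Consider a state with free vertex $r$, distinct classes $X$ and $Y$, a vertex $x\in N_X(r)$, and $N_Y(r)=\{u,u'\}$.
Making $u$ free shows that $x$ is adjacent to the neighbor of $u$ on $P_Y(r)$.
Since $N_Y(x)=\{u,u'\}$, this neighbor is $u'$.
Therefore, $r$ and its neighbors form a $K_{2m+1}$, which is a component, because its vertices are removable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}]
We use induction on $m$.
By Lemma \ref{walk}, we may assume that some state is not frozen, and we show that $V(H)$ is critical.
Let $S$ be the set of vertices of degree more than $2m$.
These vertices are adjacent to $r$, have degree $2m+1$, and are not removable.

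A {\it configuration} $(B,{\cal T})$ consists of a critical set $B$, say of order $bs+1$,
and a split ${\cal T}$ of $V(H)\setminus B$, where we require $r\in B$ if $S\neq\emptyset$.
Let $B_0=B-r$ if $S\neq\emptyset$, and let $B_0=B$ otherwise.
All vertices of $B$ are removable, and every vertex of $B$ with only removable neighbors lies in $B_0$.
A state that is not frozen yields a configuration with $b=1$;
if $S\neq\emptyset$, then Lemma \ref{walk} allows us to take $r$ as its free vertex.
A configuration is {\it optimal} if, in this order of priority,
\begin{enumerate}[(O1)]
\item $b$ is maximum,
\item $\Phi=e(B)-\sum_{X\in{\cal T}}e(X)$ is maximum,
\item $e(B)$ is maximum, and,
\item if $b=1$, the number of isolated vertices of $B$ is minimum.
\end{enumerate}
Suppose, for a contradiction, that $b<m$ for the optimal configurations.

Claims \ref{c1} to \ref{c4} concern any configuration that satisfies (O1), any class $X\in{\cal T}$, and $J=B\cup X$.
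A vertex $y\in B$ is {\it tight in $X$} if $d_X(y)=2$, and it is {\it full} if $d_B(y)=2b$.
A vertex of $X$ is {\it stuck} if it has at least two neighbors in every other class of ${\cal T}$.

\begin{claim}\label{c1}
There is no forest $F\subseteq J$ of order $s+1$ such that $J\setminus F$ has a split
and all vertices of $X\setminus F$ are removable from $J$.
In particular, $X+y$ contains a cycle for every $y\in B$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c1}]
Otherwise, all vertices of $B$, $F$, and $X\setminus F$ are removable from $J$.
Hence, $J$ is critical, contradicting (O1).
\end{proof}
Consequently, every $y\in B$ has at least two neighbors in every class. Thus, $d_J(y)\leq 2b+2$ and
\begin{eqnarray}\label{surplus}
0\leq \sum_{Y\in{\cal T}}(d_Y(y)-2)\leq 2b-d_B(y).
\end{eqnarray}
For $y\in B$ and $z\in X$, we call $(y,z)$ a {\it swap} if $X-z+y$ is a forest.
This holds, for instance, if $y$ is tight in $X$ and adjacent to $z$.
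An {\it extension} is a set $L$ of one of the following two types:
\begin{itemize}
\item $L=X+y$ with $y\in B$.
\item $L=X-z+y+w$, where $(y,z)$ is a swap, and $w\in N_B(z)-y$ is tight in all classes other than $X$.
\end{itemize}

\begin{claim}\label{c2}
Let $L$ be an extension, let $v\in L\cap X$ be such that $L-v$ is a forest, and let $B'=(J\setminus L)+v$.
\begin{enumerate}[(i)]
\item The vertex $v$ is removable from $J$ and stuck. In particular, $d_J(v)\leq 2b+2$.
\item Every neighbor $u$ of $v$ in $B'$ is removable from $B'$, and $L-v+u$ contains a cycle.
Furthermore, $B'$ has maximum degree at most $2b$.
\item The set $B'$ is critical, or its component containing $v$ is a $b$-obstacle.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim \ref{c2}]
We apply the following argument first to all extensions of the first type, for all classes, and then to those of the second type.
The set $J\setminus L$ has a split and maximum degree at most $2b$,
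and the vertex in $X\setminus L$, if there is one, is stuck and removable from $J$.
For the second type, this follows from (i) and (ii) for the first type.
In particular, $v$ is removable from $J$.

Suppose that $v$ is not stuck.
Consider the sequences $Y_1,\ldots,Y_\ell$ of distinct classes other than $X$ such that
$v$ has at most one neighbor in $Y_1$, and some $x_i\in Y_i$ has at most one neighbor in $Y_{i+1}$ for every $i<\ell$.
Let $U$ be the union of the $a\geq 1$ classes that occur in such sequences, and let $Q=J\cup U$.
For $x\in Y_\ell$, shifting $v,x_1,\ldots,x_{\ell-1}$ along the sequence yields a split of $Q-x$ with the class $L-v$.
By induction on $\ell$, the shifted vertices are removable, so they are not dummies.
Since $Q$ is not critical, every $x\in U$ has at least two neighbors in $L-v$.
If $L$ is of the second type and $x$ is adjacent to $w$, then $x$ is stuck, because $w$ is tight in the class of $x$.
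In any case, $x$ has at least two neighbors in $X+y$.
By the definition of $U$, it also has at least two neighbors in each of the $m-b-a-1$ classes outside of $Q$.

It follows that $(B\cup U)-y$ has maximum degree at most $2(b+a)$. This set also has a split.
The set $B\cup U$ is not critical, and it contains no $(b+a)$-obstacle, because it has a tree-$(b+a)$-coloring.
By induction, some vertex $x$ that is removable from $B\cup U$ has more than $2(b+a)$ neighbors in $B\cup U$.
Hence, $d_X(x)\leq 1$, and all vertices of $X$ are removable from $Q$.
Now, $Q$ is critical. This contradiction proves (i).

If $u$ is removable from $B'$, then $u$ is removable, and $L-v+u$ contains a cycle by Claim \ref{c1}.
Since $u$ has at least two neighbors in every class other than $X$, we obtain $d_{B'}(u)\leq 2b$.
Applying the induction hypothesis to $B'$ and $v$ yields (ii) and (iii).
\end{proof}
In the setting of Claim \ref{c2}, we call the replacement of $(B,X)$ by $(B',L-v)$ an {\it exchange}.
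It is {\it blocked} if $B'$ is not critical.
A swap $(y,z)$ is the exchange with $L=X+y$ and $v=z$.
If an exchange is not blocked and $L\cap B\subseteq B_0$, then it yields a configuration.
Counting the edges between $B$ and $X$ from both sides gives
$2e(B)-2e(X)=\sum_{u\in B}d_J(u)-\sum_{u\in X}d_J(u)$.
Therefore, the exchange increases $\Phi$ by
\begin{eqnarray}\label{phi}
\sum_{u\in B'\setminus B}d_J(u)-\sum_{u\in B\setminus B'}d_J(u).
\end{eqnarray}

\begin{claim}\label{c3}
Let $(y,z)$ be a blocked swap of adjacent vertices.
Then $z$ is a leaf of $X$ with $d_J(z)=2b+2$, and some $w\in N_B(z)-y$ is not adjacent to $y$.
Every such $w$ lies in $B_0$, satisfies $d_B(w)=2b-1$, and has exactly three neighbors $z$, $u_1$, and $u_2$ in $X$.
The set $X-z+y+w$ is an extension with a unique cycle, which contains $u_1$ and $u_2$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c3}]
The vertex $z$ has $2b+1$ neighbors in $B$, and lies on a cycle of $X+y$. By Claim \ref{c2}(i), it is a leaf.
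If $w$ does not exist, then replacing $z$ by $y$ in the obstacle yields an obstacle in $B$.
Since $w$ has degree $2b$ in $B-y+z$, we have $d_B(w)=2b-1$.
By Claim \ref{c2}(ii) and (\ref{surplus}), it has exactly two neighbors in $X-z$ and in every other class.
This gives the statement about the extension.
By Claim \ref{c2}(i), all neighbors of $w$ are removable, so $w\in B_0$.
\end{proof}
Two vertices $y,y'\in B$ form a {\it pair} with {\it source} $K'$ and {\it sink} $K$,
where $K'$ and $K$ are distinct trees of $X$, if
\begin{itemize}
\item each of $y$ and $y'$ has exactly two neighbors in $K'$ and one neighbor in $K$, and,
\item for some leaf $z$ of $K'$, the set $A=N_B(z)$ induces $K_{2b+1}$ minus the edge $yy'$.
\end{itemize}
By (\ref{surplus}), the set $A$ is a component of $B$, and $y$ and $y'$ have no further neighbors in $X$.
The other vertices of $A$ are full, and their two neighbors in $X$ lie in $K'$.
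In particular, distinct pairs have disjoint sets $A$.
The set $X-z+y+y'$ is an extension, which we call the {\it extension of the pair}.
Its unique cycle contains the path in $K$ between the neighbors of $y$ and $y'$.
By Claim \ref{c2}(i), all neighbors of $y$ and $y'$ are removable, so $y,y'\in B_0$.

\begin{claim}\label{c4}
Let both vertices of a pair be adjacent to the vertex $v$ of its sink $K$, and let $u\in N_B(v)$.
Then neither of the following holds:
\begin{enumerate}[(i)]
\item $u$ has exactly two neighbors in $K$ and at most one in every other tree of $X$.
\item $u$ belongs to another pair with sink $K$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim \ref{c4}]
Let $L=X-z+y+y'$ be the extension of the given pair, and let $B'=(J\setminus L)+v$.
In the forest $L-v$, the vertices $y$ and $y'$ are leaves attached to their source.
In both cases, $u$ is adjacent to neither of them.
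In case (i), the set $L-v+u$ is a forest, contradicting Claim \ref{c2}(ii).

In case (ii), let $\{u,u'\}$ be the other pair, and let $z'$ be the leaf in its definition.
The set $F=L-v-z'+u+u'$ is a forest.
The leaves $z$ and $z'$ are distinct and not adjacent, since otherwise $y\in N_B(z')$.
Hence, every neighbor of $z'$ in $B'-u-u'$ is a neighbor of $u'$.
By Claim \ref{c2}(ii), the set $B'-u$ has a split, and replacing $u'$ by $z'$ in it yields a split of $J\setminus F$.
This contradicts Claim \ref{c1}.
\end{proof}
From now on, we fix an optimal configuration $(B,{\cal T})$.
For $z\notin B$, let $d'(z)$ be the number of edges between $z$ and $B$, where the edge $zr$ is not counted if $z\in S$.
Thus, $d'(z)+d_{V(H)\setminus B}(z)\leq 2m$.
A vertex is {\it mobile} if it has a neighbor in its own class and is not stuck.
We form a digraph on ${\cal T}$, with an arc from $X$ to $Y\neq X$ if some mobile vertex of $X$, a {\it witness},
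has at most one neighbor in $Y$.
Moving one witness along each arc of a directed cycle yields a new split. We call this a {\it rotation}.
Let ${\cal P}$ be a strong component of the digraph that no arc leaves, and let $p=|{\cal P}|$.

\begin{claim}\label{c5}
A mobile vertex $z$ of a class in ${\cal P}$ is a leaf of its class, and has a neighbor in every other class.
Furthermore, $d'(z)\leq 2b+p$, and $z$ has exactly one neighbor in at least $d'(z)-2b-1$ other classes of ${\cal P}$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c5}]
In a rotation, every class involved loses at least one edge and gains at most one.
By (O2), equality holds throughout.
Since every arc witnessed by $z$ lies on a directed cycle, the first statement follows.
The second one follows, because $z$ has at least two neighbors in every class outside of ${\cal P}$.
\end{proof}
For $y\in B_0$, let $\delta(y)=2b-d_B(y)$, and let $n(y)$ be the number of classes of ${\cal P}$ in which $y$ is not tight.
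By (\ref{surplus}), we have $n(y)\leq\delta(y)$.
Let $\omega=\frac{b}{2b+p}$. For $\delta(y)\geq 2$, let
$$\theta(y)=\begin{cases}\frac{\delta(y)-1}{2(2b+1-\delta(y))}&\mbox{if $p>2b$,}\\[1mm]
\frac{\delta(y)}{12b}&\mbox{otherwise,}\end{cases}
\qquad
g(y)=\begin{cases}\min\left\{1,\frac{3b+n(y)/2}{2b+p}\right\}&\mbox{if $b<p\leq 2b$,}\\[1mm]
\min\{1,3\omega\}&\mbox{otherwise.}\end{cases}$$
In all cases,
\begin{eqnarray}\label{thetag}
\theta(y)\leq\frac{\delta(y)-1}{2(2b+1-\delta(y))}\qquad\mbox{and}\qquad g(y)\leq\min\{1,4\omega\}.
\end{eqnarray}
The {\it demand} of $y\in B_0$ in a class $X\in{\cal P}$ is
$$f_X(y)=\begin{cases}1&\mbox{if $\delta(y)\leq 1$,}\\
1+2\theta(y)&\mbox{if $\delta(y)\geq 2$ and $y$ is tight in $X$,}\\
g(y)&\mbox{otherwise.}\end{cases}$$

\begin{claim}\label{c6}
Every $y\in B_0$ satisfies $\sum_{X\in{\cal P}}f_X(y)\geq p$.
If equality holds, then all demands of $y$ equal $1$, and $\delta(y)\leq 1$ or $n(y)=p\leq 2b$.
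\end{claim}
\begin{proof}[Proof of Claim \ref{c6}]
We omit the argument $y$, and may assume $\delta\geq 2$.
We have to compare $2\theta(p-n)$ with $n(1-g)$. If $p>2b$, then
$$2\theta(p-n)\geq\frac{(\delta-1)(p-\delta)}{2b+1-\delta}\geq\frac{\delta p}{4b+2}>\frac{\delta(p-b)}{2b+p}\geq n(1-g),$$
where the strict inequality is equivalent to $(p-b-1)^2+3b^2-1>0$.
If $p\leq b$, then $g=1$.
If $b<p\leq 2b$, then $n(1-g)\leq\frac{\delta(p-n)}{2(2b+p)}\leq 2\theta(p-n)$.
In the last two cases, equality requires $n=p$, and then $g=1$.
\end{proof}
We now choose a class $X\in{\cal P}$. By Claim \ref{c6}, there are two cases.
\begin{enumerate}[(I)]
\item The total demand in some class of ${\cal P}$ exceeds $bs$. Let $X$ be such a class.
\item Otherwise, $S\neq\emptyset$, equality holds in Claim \ref{c6} for every $y\in B_0$,
and the total demand in every class of ${\cal P}$ is $bs$.
Let $X$ be any class of ${\cal P}$, chosen disjoint from $S$ if possible.
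\end{enumerate}
Let $J=B\cup X$. We will distribute the demands among the trees $K$ of $X$, and compare the amount that $K$ receives with $b|K|$.

The vertices of $B_0$ are the {\it clients}.
A {\it bonus client} is a client $y$ with $\delta(y)\geq 2$ that is tight in $X$. There is none in case (II).
For $z\in X$, let $\rho(z)=2b+2-d'(z)-d_X(z)$.
We call $z$ {\it heavy} if $d_X(z)\geq 1$ and $\rho(z)<0$.
Heavy vertices are mobile, so they are leaves with $2b+2\leq d'(z)\leq 2b+p$.
We call $z$ {\it special} if it is adjacent to a bonus client $y$ such that the swap $(y,z)$ is blocked.
The other neighbors of $z$ in $B$ then have degree at least $2b-1$ in $B$, so $y$ is its only bonus client.

\begin{claim}\label{c7}
Let $y$ be a bonus client, and let $z\in N_X(y)$.
If $z$ is not special, then $\rho(z)\geq\delta(y)$.
If $z$ is special and $w\in N_B(z)-y$ is not adjacent to $y$,
then $w$ belongs to no pair, and its two neighbors in $X-z$ lie in a common tree and are neither heavy nor special.
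\end{claim}
\begin{proof}[Proof of Claim \ref{c7}]
The first statement follows from (O2) and (\ref{phi}).
For the second one, let $u_1$, $u_2$, and $L=X-z+y+w$ be as in Claim \ref{c3}.
Since $y$ has degree $1$ in $L$, the vertices $u_1$ and $u_2$ are joined by a path in $X-z$.
By Claim \ref{c2}(i), they are not heavy.

Suppose that $u_1$ is special, with bonus client $y_1$. As a leaf, $u_1$ is not adjacent to $z$.
Let $B'=B-y-w+z+u_1$.
If $y_1=y$, then $u_1$ has degree less than $2b$ in $B'$. Otherwise, this holds for its neighbor $y_1$.
Hence, the exchange given by $L$ and $u_1$ is not blocked.
Since $d_J(z)=d_J(u_1)=2b+2$ and $d_J(y)\leq 2b$, it increases $\Phi$, a contradiction.
The same argument applies to $u_2$.

Finally, if $\{w,w'\}$ is a pair, then $z$ lies in its sink.
Its set $A$ does not contain $y$, so $w'$ lies in the obstacle of $B-y+z$.
Hence, $w'$ is adjacent to $z$, and $y$ contradicts Claim \ref{c4}.
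\end{proof}
The {\it targets} of a vertex $y\in B$ are the trees of $X$ that contain at least two neighbors of $y$,
and $y$ {\it owns} its edges to these trees.
There is one exception.
In every pair, we select one vertex whose only target is the sink instead, and which owns the two edges between the pair and the sink.
No edge has two owners.
For every $Y\in{\cal P}\setminus\{X\}$, we fix a directed path from $Y$ to $X$ together with witnesses,
and denote the last witness by $x_Y$.

A {\it stage} consists of an optimal configuration that arises by replacing $(B,X)$ by a partition $(B^*,X^*)$ of $J$,
and a set ${\cal K}$ of trees of $X$, with the following properties.
Here, a vertex of $B$ is {\it active} if it has a target in ${\cal K}$.
\begin{enumerate}[(S1)]
\item Every member of ${\cal K}$ is a tree of $X^*$.
\item Every active vertex has at most one neighbor in each tree of $X^*$ outside of ${\cal K}$.
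\item The pairs of $(B,X)$ are exactly the pairs of $(B^*,X^*)$ whose source is in ${\cal K}$.
\item Every $x_Y$ has at most one neighbor in $X^*$.
\item For every active bonus client $y$, at most $2b$ other active vertices outside of pairs
are adjacent to $y$ or have a neighbor in a tree of $X^*$ outside of ${\cal K}$ that contains a neighbor of $y$.
\item The total demand of the active clients is at least $b\sum_{K\in{\cal K}}|K|$.
In case (I), the inequality is strict, and, in case (II), the vertex $r$ is active.
\end{enumerate}
Demands, targets, the functions $\delta$ and $n$, and the terms heavy, special, and bonus always refer to the initial configuration.
That configuration forms a stage together with the set of all trees of $X$.
We choose a stage with $|{\cal K}|$ minimum.

Every active client {\it pays} its demand in equal parts to its targets in ${\cal K}$.
It is {\it private} if it has only one such target, and {\it shared} otherwise.
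By (S5), there is a tree $K\in{\cal K}$ such that
\begin{eqnarray}\label{over}
\begin{array}{l}
\mbox{$K$ receives more than $b|K|$, or}\\
\mbox{we are in case (II), $K$ is a target of $r$, and $K$ receives exactly $b|K|$.}
\end{array}
\end{eqnarray}
We determine the structure of $K$, and then construct a stage without $K$.

Consider a private client with target $K$.
If it owns exactly two edges, then it is a {\it token}.
By (S2), (S3), and Claim \ref{c2}(i), all vertices $z$ on the path in $K$ between the ends of these edges
are removable and satisfy $d_J(z)\leq 2b+2$.
If it owns exactly three edges, then it is a {\it triple}.
The {\it center} of a triple $y$ is the common vertex $z$ of the three paths in $K$ that join two of its neighbors.
Note that $(y,z)$ is a swap for $(B^*,X^*)$.
A triple with three heavy neighbors in $K$ is a {\it fork}.

\begin{claim}\label{c8}
Let the triple $y$ have two heavy neighbors $z_1$ and $z_2$ in $K$.
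Then $y$ is adjacent to $x_Y$ for every $Y\in{\cal P}\setminus\{X\}$ with $d_Y(z_1)=1$. Furthermore, $\delta(y)\geq 2$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c8}]
By (S4), there is a rotation that replaces $X^*$ by $X^*-z_1+x_Y$.
If $y$ is not adjacent to $x_Y$, then $(y,z_2)$ is a swap in the resulting configuration.
Claim \ref{c2}(i) then implies $d'(z_2)\leq 2b+1$, a contradiction.
By Claim \ref{c5}, such a class $Y$ exists.
Since $x_Y$ is mobile, $y$ is not tight in the class of $x_Y$. Hence, $\delta(y)\geq n(y)\geq 2$.
\end{proof}

\begin{claim}\label{c9}
The tree $K$ contains no heavy vertex, and it is not the target of a bonus client.
\end{claim}
\begin{proof}[Proof of Claim \ref{c9}]
Let $\beta(z)=b+1-d_X(z)/2$, and note that $\sum_{z\in K}\beta(z)=b|K|+1$.
First, suppose that $K$ has exactly one heavy vertex and no bonus client.
Every client pays at most half the number of its owned edges that end in the other vertices of $K$.
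Thus, $K$ receives at most $b|K|+1-(b+\frac12)$, contradicting (\ref{over}).

Now, suppose that $K$ has at least two heavy vertices or a bonus client.
Every $z\in K$ places an {\it offer} on each of the edges counted by $d'(z)$.
A heavy vertex offers $b/d'(z)\geq\omega$.
Any other vertex offers $\frac12+\theta(y)$ on an edge to a bonus client $y$, and $\frac12$ on the remaining edges,
except that a special vertex offers $0$ on the edges to the vertices $w$ from Claim \ref{c7}.
Let $o(z)$ be the sum of the offers of $z$.

If $z$ is heavy, then $o(z)=b=\beta(z)-\frac12$.
If $z$ is special with bonus client $y$, then (\ref{thetag}) gives
$o(z)\leq\frac12(2b+1-\delta(y))+\theta(y)\leq b=\beta(z)-\frac12$.
Otherwise,
$$o(z)=\beta(z)-\rho(z)/2+\pi(z),$$
where $\pi(z)$ is the sum of $\theta(y)$ over the bonus clients $y$ adjacent to $z$.
If there is such a client, then Claim \ref{c7}, (\ref{thetag}), and $d'(z)\leq 2b+1-\rho(z)$ imply $\pi(z)\leq(\rho(z)-1)/2$.
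Altogether, $o(z)\leq\beta(z)$ for every $z$, and $o(z)\leq\beta(z)-\frac12$ if $z$ is heavy or adjacent to a bonus client.
Hence, $\sum_{z\in K}o(z)\leq b|K|$.

Next, we check that a client $y$ that is not a fork pays to $K$ at most the sum of the offers on its owned edges.
This is clear for bonus clients, and it follows from Claim \ref{c7} if one of the offers is $0$.
In the remaining cases, all offers are at least $\omega$.
A token has two offers of $\frac12$. By Claim \ref{c8}, so has every other client with $\delta(y)\leq 1$.
If $\delta(y)\geq 2$, then the demand is at most $\min\{1,4\omega\}$.
This suffices, because a shared client is offered at least $2\omega$,
a private client with at least four edges at least $4\omega$,
and a triple that is not a fork at least $\frac12+2\omega$.

Forks are offered at least $3\omega$, which suffices unless $b<p\leq 2b$.
Suppose that $b<p\leq 2b$ and that there are forks.
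For a fork $y$, let $c(y)$ be the maximum of $d'(z)-2b-1$ over $z\in N_K(y)$, so $1\leq c(y)\leq p-1$. Let
$$\mu(y)=\frac{c(y)}{(p-1)(2b+p)}.$$
By Claims \ref{c5} and \ref{c8}, the fork $y$ is adjacent to $x_Y$ for at least $c(y)$ classes $Y$,
and every $x_Y$ is adjacent to at most $2b+p$ clients. Therefore, $\sum_y\mu(y)\leq 1$.
We grant $y$ the {\it supplement} $\mu(y)n(y)/2$. Omitting the argument $y$, we have
\begin{eqnarray}\label{fork}
\frac{3b}{2b+1+c}+\frac{\mu n}{2}-\frac{3b+n/2}{2b+p}
=\frac{p-1-c}{2b+p}\left(\frac{3b}{2b+1+c}-\frac{n}{2(p-1)}\right)\geq 0,
\end{eqnarray}
with equality only for $c=p-1$.
Indeed, if $c<p-1$, then $p\geq 3$, and $\frac{3b}{2b+1+c}>\frac34\geq\frac{n}{2(p-1)}$.
Thus, offers and supplement together cover the demand of a fork.

The center $z$ of a fork $y$ satisfies $d_X(z)\geq 3$. Hence, $d'(z)<2b$, and the swap $(y,z)$ is not blocked.
By (O2) and (\ref{phi}), we have $d_J(z)\leq d_J(y)\leq 2b+3-n(y)$, that is, $n(y)\leq\rho(z)+1$.
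Let $\mu_z$ be the sum of $\mu(y)$ over the forks with center $z$.
The supplements sum to at most $\frac12+\sum_z\mu_z\rho(z)/2$. We show that
\begin{eqnarray}\label{center}
o(z)+\mu_z\rho(z)/2\leq\beta(z)
\end{eqnarray}
for every such center $z$. This is clear if $\pi(z)=0$.
Otherwise, let $y'$ be a bonus client adjacent to $z$.
For every fork $y$ with center $z$, the set $X^*-z+y+y'$ contains a cycle by Claim \ref{c2}(ii).
Thus, $y$ and $y'$ are adjacent or have neighbors in a common tree outside of ${\cal K}$.
By (S5'), by which we mean the fifth property in the definition of a stage, there are at most $2b$ such forks.
Hence, $\mu_z\leq\frac{2b}{2b+p}\leq\frac23$.
Since $\pi(z)\leq 2b\cdot\frac{\rho(z)}{12b}$, we obtain (\ref{center}).
As $K$ has at least three heavy vertices, offers and supplements sum to at most $b|K|+1-\frac32+\frac12=b|K|$.

In all cases, $K$ receives at most $b|K|$, so the second alternative of (\ref{over}) holds.
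In particular, there is no bonus client, all demands equal $1$, and all offers and supplements are used up exactly by clients.
Hence, the neighbors of $r$ in $K$ belong to $S$. By the choice of $X$, every class of ${\cal P}$ intersects $S$.

Let $y$ be any client adjacent to a heavy vertex of $K$.
If $\delta(y)\leq 1$, then the offer of this vertex is not needed. Therefore, $n(y)=p\leq 2b$.
Suppose that $p<2b$. All offers exceed $\frac14$, so $y$ must be a fork.
If $p>b$, then (\ref{fork}) provides more than $1$ for $y$.
If $p\leq b$, then there are no supplements, and the three heavy vertices give $\sum_{z\in K}o(z)<b|K|$.
Both are impossible, so $p=2b$.
By (\ref{surplus}), the client $y$ has exactly three neighbors in $X$ and none in $B$.
Since its offers are used up, at least two of these neighbors are heavy,
and each heavy one satisfies $d'(z)=4b$; for forks, this follows from (\ref{fork}).

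Fix $Y\in{\cal P}\setminus\{X\}$. By Claims \ref{c5} and \ref{c8}, all these clients $y$ are adjacent to $x_Y$, so there are at most $4b$ of them.
Hence, two heavy vertices $z_1$ and $z_2$ of $K$ are adjacent to the same $4b$ clients. Let $y$ and $y'$ be two of them.
The set $X-z_1-z_2+y+y'$ is a forest.
All neighbors of $z_1$ in $B-r$ are isolated in $B$, so replacing $y'$ by $z_1$ in a split of $B-y$ creates no cycle.
This gives a state with free vertex $z_2$ and class $Y$.
Since $d_Y(z_2)=1$, all vertices of $Y$ are removable, although $Y$ intersects $S$. This is a contradiction.
\end{proof}
By Claim \ref{c9}, every client pays at most $1$ to $K$, and $\rho(z)\geq 0$ for every $z\in K$.
If $|K|=1$, then the latter holds, because $K$ can only receive payments from tokens.

\begin{claim}\label{c10}
The tree $K$ is disjoint from $S$.
\end{claim}
\begin{proof}[Proof of Claim \ref{c10}]
Suppose that $\sigma=|K\cap S|\geq 1$.
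Let $r$ have $\sigma'$ neighbors in $K\setminus S$, and let $\tau$ be the number of tokens.
There are $E\leq 2b|K|+2-\sigma'$ edges between $K$ and $B_0$.
If a component $C$ of $K\setminus S$ is joined to $K\cap S$ by $q\geq 1$ edges, then $\sum_{z\in C}d'(z)\leq 2b|C|+2-q$.
The two edges of a token end in the same component. Hence, $C$ has at most $b|C|$ tokens, and $\tau\leq b(|K|-\sigma)$.
If there is no triple, then $K$ receives at most
$$\tau+\frac{E-2\tau}{4}\leq b|K|+\frac{2-\sigma'-2b\sigma}{4}.$$
If there is a triple, then its center is removable, and lies in some component $C$.
Each of the three edge-disjoint paths from the center to the neighbors of the triple ends in $C$ or leaves $C$.
Thus, $C$ has at most $b|C|-1$ tokens, and $K$ receives at most
$$\tau+\frac{E-2\tau}{3}\leq b|K|+\frac{1-\sigma'-b\sigma}{3}.$$
Both bounds are at most $b|K|$, and they are smaller if $\sigma+\sigma'\geq 2$. This contradicts (\ref{over}).
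\end{proof}
Now, there are at most $2b|K|+2$ edges between $K$ and $B$, and every vertex with target $K$ owns at least two of them.
By (\ref{over}), this implies the following.
\begin{itemize}
\item $d_J(z)=2b+2$ for every $z\in K$.
\item Every edge between $K$ and $B$ has an owner. In particular, $K$ is not the source of a pair.
\item All these owners are tokens, with at most one exception $y^*$.
The vertex $y^*$ has exactly two neighbors in $K$, and it is a shared client or the vertex $r\notin B_0$.
\end{itemize}
For the rest of the proof, we work in the configuration given by $(B^*,X^*)$.
Let $v$ be a vertex of degree at most $1$ in $K$.
If $v$ is a leaf, and $y$ is a token adjacent to $v$ that belongs to no pair, then (O2), (O3), and (\ref{phi}) imply that
\begin{eqnarray}\label{full}
\mbox{$y$ is full, or the swap $(y,v)$ is blocked.}
\end{eqnarray}

\begin{claim}\label{c11}
No neighbor of $v$ belongs to a pair of $(B,X)$.
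\end{claim}
\begin{proof}[Proof of Claim \ref{c11}]
Suppose that $v$ is adjacent to $y$, where $\{y,y'\}$ is a pair, necessarily with sink $K$.
If possible, we choose the pair such that $v$ is also adjacent to $y'$.
Let $z$ and $A$ be as in its definition, let $L$ be its extension, and let $B'=B^*-y-y'+z+v$.
The exchange given by $L$ and $v$ does not change $\Phi$, and $e(B')-e(B^*)=d_{B'}(v)-(2b-1)$.

First, let $v$ be adjacent to $y'$.
Since $v$ has at least $2b+1$ neighbors in $B^*$, Claim \ref{c4} implies $b=1$ and $N_{B^*}(v)=\{y,y',y^*\}$.
Thus, $d_{B'}(v)=1$, the exchange is not blocked, and $e(B')=e(B^*)$.
By Claim \ref{c1}, the vertex $y^*\notin A$ has two neighbors in a tree of $L-v$.
Hence, it has at least four neighbors in $X^*$, and it is isolated in $B^*$.
Now, $B'$ has fewer isolated vertices than $B^*$, contradicting (O4).

Next, let $v$ not be adjacent to $y'$. Then $v$ is a leaf, and $d_{B'}(v)=2b$. By (O3), the exchange is blocked.
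Let $w\in N_{B^*}(v)$ be distinct from $y$ and $y^*$.
Since $w\notin A$ has degree $2b$ in $B'$, it has degree $2b-1$ in $B^*$.
If $\{w,w'\}$ is a pair of $(B,X)$, then $w'$ is not adjacent to $v$ by our choice.
In this case, $w'$ is a vertex of degree $2b-1$ in the obstacle of $B'$, which is impossible.
Hence, the swap $(w,v)$ is blocked by (\ref{full}).
Now, $y'$ is a vertex of degree $2b-1$ in the obstacle of $B^*-w+v$, again a contradiction.
\end{proof}
By Claim \ref{c11}, every neighbor of $v$ in $B^*$ has two neighbors in $K$.
Hence, $v$ is a leaf, and $N=N_{B^*}(v)$ has order $2b+1$.

\begin{claim}\label{c12}
No swap $(y,v)$ with a token $y\in N$ is blocked.
\end{claim}
\begin{proof}[Proof of Claim \ref{c12}]
Suppose that $(y,v)$ is blocked, and let $w\in N$ be as in Claim \ref{c3}.
Since shared clients have at least four neighbors in $X^*$, that claim implies $w\neq y^*$.
By (\ref{full}), the swap $(w,v)$ is blocked as well.

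We show that $yw$ is the only missing edge in $N$.
If $b\geq 2$, then $N-y$ and $N-w$ are cliques.
If $b=1$, then let $N=\{y,w,u\}$.
The vertices $u$ and $w$ are the ends of a path component of $B^*-y$.
If $u$ is not adjacent to $y$, then this path is a component of $B^*$, because $B^*$ has maximum degree at most $2$.
This is impossible, since $B^*-w$ contains a path between $u$ and $y$.
Thus, $u$ is adjacent to $y$ and, by symmetry, to $w$.

By Claim \ref{c3}, each of $y$ and $w$ has exactly one neighbor in $X^*\setminus K$.
Since $X^*-v+y+w$ contains a cycle, these neighbors lie in a common tree.
Hence, $\{y,w\}$ is a pair of $(B^*,X^*)$ with source $K$. In view of (S3), this is a contradiction.
\end{proof}
By (\ref{full}) and Claim \ref{c12}, all tokens in $N$ are full. By Claim \ref{c2}(ii), they are pairwise adjacent.
Since $B^*$ contains no $K_{2b+1}$, the vertex $y^*$ exists, belongs to $N$, and is not adjacent to some token $y_0\in N$.
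The full vertex $y_0$ has exactly one neighbor $y^+$ in $B^*\setminus N$.

We perform the swap $(y_0,v)$.
It replaces $K$ by the tree $\tilde K=K-v+y_0$, and changes no other tree.
It preserves $\Phi$ and the number of edges of the critical set.
The vertex $y^*$ has only one neighbor in $\tilde K$. By Claim \ref{c1} and (S2), it has a target in ${\cal K}\setminus\{K\}$.
If $b=1$, then this implies that $y^*$ was isolated in $B^*$.
It is now adjacent to $v$, while only $y^+$ can become isolated.
Hence, the new configuration is optimal.
We verify that it forms a stage together with ${\cal K}\setminus\{K\}$, taking the six properties in their order.
\begin{itemize}
\item The first property is clear.
\item The set $A$ of a pair of $(B,X)$ is disjoint from $N$, so it contains no neighbor of $v$ or $y_0$.
Hence, the only vertices that remain active and have a neighbor in $\tilde K$ are $y^*$, possibly $y^+$, and vertices of pairs with sink $K$.
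Each of them has exactly one such neighbor.
\item For the same reason, the pairs of $(B,X)$ remain pairs, and their sources are distinct from $K$.
A new pair with source in ${\cal K}\setminus\{K\}$ would have the sink $\tilde K$.
Its set $A$ does not contain $v$, and, hence, does not contain $y^*$.
By the previous item, a vertex of this pair that is distinct from $y^+$ belongs to a pair of $(B,X)$, so the pair is not new.
\item The vertex $y_0$ was tight in all classes, while no $x_Y$ was stuck. By Claim \ref{c2}(i), no $x_Y$ is adjacent to $y_0$.
\item Among the bonus clients that remain active, only $y^+$ can have a neighbor in $\tilde K$.
For $y^+$, the vertex $y_0$ is no longer counted, and only $y^*$ can be newly counted.
\item Only the $b|K|$ tokens become inactive, and each of them has demand at most $1$.
\end{itemize}
This contradicts the minimality of $|{\cal K}|$. Therefore, $b=m$, that is, $V(H)$ is critical.
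\end{proof}
For graphs of maximum degree at most $2k$,
Theorem \ref{main} reduces the existence of an equitable tree-$k$-coloring to an inspection of the components.
The proof relies on extremal choices, and we do not know whether such a coloring can always be found in polynomial time.

\medskip
\noindent{\it Note on cross-references.}
The existence of the tree $K$ in (\ref{over}) uses the last property of a stage, which is (S6).
The label (S5') in the proof of Claim \ref{c9} refers to (S5).

\end{document}
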